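\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title{Asymptotic thresholds of magic state distillation\\ with quantum quadratic residue codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zurel, Jana and de Silva showed that infinitely many quantum quadratic residue (QR) codes distill qubit $T$ states, and proposed this family as a candidate for reaching the boundary of the non-universal region. We prove that it cannot reach that boundary. Every sufficiently long QR code has $T$ state threshold below $0.41$, while the stabilizer boundary is at $0.4226$. For qutrit Strange states the thresholds are eventually below $0.472$, against a general upper bound of $0.6$. Both bounds hold for all doubly transitive Hermitian self-dual codes. For $H$ states, which the QR codes of lengths $7$ and $23$ distill optimally, the thresholds tend to zero. We also determine exactly which qubit QR codes distill $T$ states, and we obtain infinitely many QR protocols with cubic noise suppression in every odd prime dimension.
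\end{abstract}

\tableofcontents

\section{Introduction}

Stabilizer operations become universal when they are supplied with nearly pure magic states, and distillation produces such states from noisy ones~\cite{BK}. How much noise can be tolerated is not known. For depolarized qubit $T$ states, the $5$-qubit code works up to noise $\epsilon\approx0.34535$, and the states become stabilizer mixtures at $\epsilon=1-1/\sqrt3\approx0.42265$. A long-standing conjecture says that everything in between is distillable~\cite{Reichardt}. Bound magic states have recently been found on three or more qubits, but the single-qubit case is open~\cite{KEK}. For qutrit Strange states, the Golay code works up to $\epsilon\approx0.38715$~\cite{Prakash}. Here the general upper bound was recently lowered from $3/4$ to $3/5$ (see Ref.~\cite{PZ} and the references there).

No single code reaches the stabilizer boundary for $T$ states~\cite{CB}, so a proof of the conjecture needs a sequence of codes of growing length. Zurel, Jana and de Silva~\cite{ZJS} put forward the quantum QR codes for this purpose. They showed that both record holders belong to this family, found longer members with high thresholds, and proved that the qubit code of length $p$ has a positive threshold whenever $p\equiv5$ or $23\pmod{24}$. They left open how the thresholds behave as $p\to\infty$, because the weight distributions of QR codes are unknown.

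Prakash and Zurel~\cite{PZ} have since proved the analogous existence theorem for Strange states and $p\equiv11\pmod{12}$. They also obtained linear programming bounds on Strange state thresholds up to length $47$. For $T$ states, Kalra and Prakash~\cite{KP} searched all $\F_4$-linear codes of length below $20$. These threshold bounds concern bounded lengths. We know of no earlier argument that keeps the thresholds of QR codes away from the general limits above as the length grows.

Our main result, Theorem~\ref{T:ceiling}, is such an argument. All sufficiently long QR codes have thresholds below $0.41$ for $T$ states and below $0.472$ for Strange states. In particular, the qubit QR thresholds are bounded away from the stabilizer boundary, which answers the central question of Ref.~\cite{ZJS} in the negative. The proof needs only double transitivity, and no knowledge of the weight distributions. It combines known facts about erasure channels with a planting argument, which controls the weight enumerator at inputs too pure for those facts to apply directly. For $H$ states the asymptotic question has a complete answer: the thresholds tend to zero (Theorem~\ref{T:H}).

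We also strengthen the existence theorem of Ref.~\cite{ZJS} in two directions. Theorem~\ref{T:lengths} shows that its congruence condition is necessary as well as sufficient. Theorem~\ref{T:qudits} extends it to every odd prime dimension, with a three-qudit repetition code as a preliminary step.

We do not improve the record thresholds $0.34535$ and $0.38715$. Our upper bounds lie above these values, so they also do not exclude a QR code that sets a new record.

\paragraph{Outline.} Section~\ref{S:background} fixes notation and expresses distillation through a polynomial with nonnegative coefficients. Section~\ref{S:enumerators} estimates this polynomial for doubly transitive codes. Section~\ref{S:msd} contains the four theorems, and Section~\ref{S:discussion} discusses what remains open.

\section{Background}\label{S:background}

\subsection{Codes}

Logarithms are natural, and $[n]=\{1,\dots,n\}$. For a linear code $C\subseteq\F_Q^n$, let
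\[
W_C(x,y)=\sum_{c\in C}x^{n-wt(c)}y^{wt(c)}
\]
be its weight enumerator. For $S\subseteq[n]$, let $C_S$ be the subcode of words supported in $S$. We write $S\sim\beta$ for a random set containing each coordinate independently with probability $\beta$. We call $C$ \emph{doubly transitive} if its monomial automorphism group acts doubly transitively on the coordinates.

A Hermitian self-dual code $C\subseteq\F_{d^2}^n$, with $d$ prime, defines a stabilizer state on $n$ qudits. Shortening $C$ on one coordinate gives an $[\![n-1,1]\!]_d$ code. The quantum QR code of length $p$ arises in this way from the extended QR code of length $n=p+1$. It exists for primes $p\equiv5,7\pmod8$ when $d=2$, and for $p\equiv5,11\pmod{12}$ when $d=3$~\cite{ZJS}. Extended QR codes are doubly transitive by the Gleason--Prange theorem~\cite{MS}.

\subsection{Magic state distillation and weight enumerators}\label{S:setup}

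We treat $T$ and Strange states together. Put $m=d-1$ and
\[
\begin{aligned}
d=2:&\quad \psi=\tfrac12\big(\one+(X+Y+Z)/\sqrt3\big), &\tau&=i/\sqrt3,\\
d=3:&\quad \psi=\tfrac12(\ket1-\ket2)(\bra1-\bra2), &\tau&=-1/2 .
\end{aligned}
\]
In both cases $|\tau|=(d+1)^{-1/2}$. The noisy input $(1-\epsilon)\psi+\epsilon\one/d$ is proportional to
\[
R(q)=\psi+q(\one-\psi),\qquad \epsilon=\frac{dq}{1+mq}.
\]

Let $C\subseteq\F_{d^2}^n$ be Hermitian self-dual and doubly transitive, and write $W=W_C$. As in Ref.~\cite{ZJS}, the stabilizer labelled by $c\in C$ has sign $+1$ for qutrits. For qubits all weights are even and the sign is $i^{wt(c)}$, which makes the state invariant under the transversal order-three Clifford gate $M_3$~\cite{Rall,KP}. Call the resulting state $\ket s$. Expanding $\ket s\bra s$ in Pauli operators gives
\begin{equation}\label{E:multi}
d^n\bra s\bigotimes_{j}R(q_j)\ket s=\sum_{c\in C}\ \prod_{j\notin\supp c}(1+mq_j)\prod_{j\in\supp c}\tau(1-q_j).
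\end{equation}
For $U\subseteq[n]$, let $g(U)\ge0$ be $d^n$ times the probability, in the state $\ket s$, of finding $\one-\psi$ on the qudits in $U$ and $\psi$ on the others. Then Eq.~\eqref{E:multi} equals $\sum_Ug(U)\prod_{j\in U}q_j$. In particular,
\begin{equation}\label{E:G}
G(q):=\sum_{U}g(U)q^{|U|}=W\big(1+mq,\ \tau(1-q)\big).
\end{equation}
Positivity constraints of this kind were used in Ref.~\cite{KP}. Define
\[
u(q)=\tfrac1n\log G(q),\qquad \kappa(q)=q\,u'(q).
\]
The quantity $\kappa(q)$ is the mean of $|U|/n$ under the distribution proportional to $g(U)q^{|U|}$. It therefore lies in $[0,1]$ and is nondecreasing. So $u$ is convex and $1$-Lipschitz as a function of $\log q$.

The protocol projects $n-1$ inputs onto the shortened code $I$ and decodes. By transitivity, $W_I=\partial_xW/n$ and $W_{I^\perp}=(\partial_x+\partial_y)W/n$. The output is a depolarized state whose noise $\epsilon'$ satisfies~\cite{ZJS,KP,PS}
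\begin{equation}\label{E:output}
1-\epsilon'=\frac{\tau}{m}\,\frac{\partial_yW}{\partial_xW}\bigg|_{(1,\,\tau(1-\epsilon))}.
\end{equation}
For qubits this is the formula of Ref.~\cite{ZJS} with its decoding sign $\lambda=-1$. For qutrits, the MacWilliams identity turns the formula there into $\epsilon'=\frac34\big(1+W_{I^\perp}/(3W_I)\big)$, evaluated at $(1,(\epsilon-1)/2)$, which is Eq.~\eqref{E:output}.

At the point appearing in Eq.~\eqref{E:G} we have $G'=m\,\partial_xW-\tau\,\partial_yW$. Euler's identity gives $nG-qG'=\partial_xW+\tau\,\partial_yW$. Hence the output is proportional to $R(q_{\rm out})$, where
\begin{equation}\label{E:qout}
q_{\rm out}=\frac{G'}{m(nG-qG')}=\frac{\kappa}{mq(1-\kappa)} .
\end{equation}

For qubits, the other decoding sign replaces $q_{\rm out}$ by $1/q_{\rm out}$. It never helps. Since all weights are even, $G(q)=q^nG(1/q)$. Thus $\kappa(q)\le\kappa(1)=1/2$ for $q\le1$, and $1/q_{\rm out}\ge q$. We therefore use Eq.~\eqref{E:qout} unless stated otherwise.

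The \emph{threshold} $\epsilon_{\rm th}$ is the largest number such that $\epsilon'<\epsilon$ on $(0,\epsilon_{\rm th})$, and $q_{\rm th}$ is the corresponding value of $q$. By Eq.~\eqref{E:qout}, $q_{\rm out}<q$ if and only if $\kappa<mq^2/(1+mq^2)$. Consequently,
\begin{equation}\label{E:monotone}
u-\varphi\ \text{ is decreasing on }(0,q_{\rm th}),\qquad\text{where }\varphi(q)=\tfrac12\log(1+mq^2).
\end{equation}

\section{Weight enumerators of doubly transitive codes}\label{S:enumerators}

By Eq.~\eqref{E:monotone}, a threshold can be bounded using a lower bound on $u$ at one point and an upper bound at a smaller point. This section provides both.

\subsection{Erasures}

For a linear code $C$ of length $n$, define
\[
\delta(C)=\tfrac1n\,\E_{S\sim1/2}\log|C_S|.
\]
The next two lemmas are known, and we include short proofs in the form we need. The first is the erasure capacity theorem of Kudekar et al.~\cite{Kudekar}. It rests on the following result.

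\begin{Theorem*}[Friedgut--Kalai~\cite{FK}]
There is an absolute constant $c$ with the following property. Let $\Omega$ be an increasing family of subsets of an $N$-element set, invariant under a transitive permutation group, and let $\mu(\beta)=\Pr_{S\sim\beta}[S\in\Omega]$. If $0<\eta<1/2$ and $\mu(\beta)>\eta$, then $\mu(\beta')>1-\eta$ whenever $\beta+c\log(1/2\eta)/\log N\le\beta'\le1$.
\end{Theorem*}

\begin{Lemma}\label{L:erasure}
Fix $Q$. Along any sequence of doubly transitive $[n,n/2]_Q$ codes with $n\to\infty$, we have $\delta(C)\to0$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L:erasure}]
Fix a coordinate $j$. Let $\Omega$ consist of the sets $S\subseteq[n]\setminus\{j\}$ for which $\dim C_{S\cup\{j\}}=\dim C_S+1$. This family is increasing. It is invariant under the stabilizer of $j$, which is transitive on the other coordinates. The function $\mu$ does not depend on $j$, so
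\[
\E_{S\sim\beta}\dim C_S=n\int_0^\beta\mu,\qquad \int_0^1\mu=\tfrac12 .
\]
Suppose that $\beta<1/2$ and $\mu(\beta)>\eta>0$ along a subsequence. After decreasing $\eta$, we may assume $(1-\eta)(1-\beta)>1/2$. The Friedgut--Kalai theorem then gives $\int_0^1\mu\ge(1-\eta)(1-\beta-o(1))>1/2$, a contradiction. So $\mu(\beta)\to0$ for every $\beta<1/2$, and $\int_0^{1/2}\mu\to0$.
\end{proof}

The second lemma is due to Samorodnitsky for binary codes~\cite{Sam}, and to Abawonse, H\k{a}z{\l}a and O'Donnell for larger alphabets~\cite{AHO}.

\begin{Lemma}\label{L:sam}
Let $C\subseteq\F_Q^n$ be linear, let $y\in[0,1]$, and define $\beta$ by $Q^\beta=1+(Q-1)y$. Then
\[
\log W_C(1,y)\le\E_{S\sim\beta}\log|C_S| .
\]
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L:sam}]
For $y_1,\dots,y_n\in[0,1]$, let $Z=\sum_{c\in C}\prod_{j\in\supp c}y_j$. This is the expectation of $|C_S|$ when $S$ contains each $j$ independently with probability $y_j$. Adding a coordinate to $S$ multiplies $|C_S|$ by $1$ or $Q$. So, as a function of one variable, $Z=Z|_{y_j=0}\,(1+ry_j)$ with $0\le r\le Q-1$.

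The concave function $r\mapsto(1+r)^\beta$ agrees with $1+ry$ at both ends of this interval, and hence dominates it. Therefore
\[
\log Z|_{y_j=y}\le(1-\beta)\log Z|_{y_j=0}+\beta\log Z|_{y_j=1}.
\]
Apply this inequality to each coordinate in turn.
\end{proof}

\subsection{A lower bound}

We return to the setting of Section~\ref{S:setup} and write $\delta=\delta(C)$. Let $q_0$ correspond to the noise $\epsilon_0=1-(d+1)^{-1/2}$. Thus $q_0=2-\sqrt3$ for qubits, which is the stabilizer boundary, and $q_0=1/4$ for qutrits. Let
\[
\ell(q)=\log(1+mq_0)+\frac{mq_0}{1+mq_0}\log\frac q{q_0}.
\]
This is the tangent to $\log(1+mq)$ at $q_0$, in the variable $\log q$.

\begin{Lemma}\label{L:lower}
Along any sequence of doubly transitive Hermitian self-dual codes with $n\to\infty$:
\begin{itemize}
\item[(a)] $u(q)\to\log(1+mq)$ for $q_0\le q<1$;
\item[(b)] $\liminf u(q)\ge\ell(q)$ for $0<q<q_0$.
\end{itemize}
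\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L:lower}]
For $Q=d^2$ and $y=1/(d+1)$, Lemma~\ref{L:sam} has $\beta=1/2$. Hence
\begin{equation}\label{E:disc}
|W(1,y)|\le e^{n\delta}\qquad\text{for all complex $y$ with }|y|\le 1/(d+1).
\end{equation}
Write $G(z)=(1+mz)^nW(1,y(z))$, where $y(z)=\tau(1-z)/(1+mz)$. For $q_0\le q<1$ we have $0<|y(q)|\le1/(d+1)$. So $u(q)\le\log(1+mq)+\delta$.

For the reverse inequality, note that $W(1,0)=1$. By Jensen's formula, the mean of $\log|W(1,y)|$ on the circle $|y|=|y(q)|$ is nonnegative. Consider the arc centred at $y(q)$ that makes up a fraction $\sqrt\delta$ of this circle. By Eq.~\eqref{E:disc}, it contains a point at which $\log|W(1,y)|\ge-n\sqrt\delta$. Write this point as $y(z)$. Since $\delta\to0$ and $y(\cdot)$ is a M\"obius map, $z\to q$.

The coefficients of $G$ are nonnegative, so $G(|z|)\ge|G(z)|$. The Lipschitz property of $u$ now gives
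\[
u(q)\ge\log|1+mz|-\sqrt\delta-\big|\log(|z|/q)\big|\longrightarrow\log(1+mq).
\]
This proves (a). For $q<q_0<q_2<1$, convexity gives
\[
u(q)\ge u(q_0)-\frac{u(q_2)-u(q_0)}{\log(q_2/q_0)}\,\log\frac{q_0}q .
\]
Let $n\to\infty$ and then $q_2\to q_0$ to obtain (b).
\end{proof}

\subsection{An upper bound}

Inputs with $q<q_0$ lie outside the disc in Eq.~\eqref{E:disc}. We get around this in two steps. First, if a random fraction $a$ of the inputs is maximally mixed, Lemma~\ref{L:sam} allows all the others to be pure. Second, we hide a random error pattern inside the mixed set. This is an instance of the planting method for random constraint satisfaction problems~\cite{ACO}. Set
\[
a=1-\frac{\log d}{\log\big(1+m\sqrt{d+1}\big)},\qquad q_1=a\,d^{\,a-1}.
\]

\begin{Lemma}\label{L:plant}
For every code as in Section~\ref{S:setup}, $u(q_1)\le a\log d+\delta$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L:plant}]
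For $A\subseteq[n]$, put $M(A)=\sum_{U\subseteq A}g(U)$ and $Z(A)=W_{C_{[n]\setminus A}}(1,|\tau|)$. Note that $Z(A)$ decreases as $A$ grows. Setting $q_j=1$ on $A$ and $q_j=0$ elsewhere in Eq.~\eqref{E:multi} gives
\begin{equation}\label{E:M}
M(A)=d^{|A|}\,W_{C_{[n]\setminus A}}(1,\tau)\le d^{|A|}Z(A).
\end{equation}

Let $V\sim a$, and let $\pi$ be its distribution. For $y=|\tau|$, the parameter of Lemma~\ref{L:sam} is
\[
\beta=\frac{\log(1+m\sqrt{d+1})}{2\log d},\qquad\text{so that}\qquad(1-a)\beta=\tfrac12 .
\]
Applying that lemma to $C_{[n]\setminus V}$ and averaging over $V$ yields
\begin{equation}\label{E:Z}
\E\log Z(V)\le n\delta .
\end{equation}

Now draw $U$, independently of $V$, with probability $g(U)q_1^{|U|}/G(q_1)$, and let $A=U\cup V$. The joint distribution of $(U,A)$ is
\[
P(U,A)=\frac{g(U)q_1^{|U|}}{G(q_1)}\,\pi(A)\,a^{-|U|}\qquad(U\subseteq A).
\]
Compare it with $P'(U,A)=\pi(A)g(U)/M(A)$, defined for $U\subseteq A$ and $M(A)>0$. The total mass of $P'$ is at most one, so Gibbs' inequality gives $\E_P\log(P/P')\ge0$. That is,
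\[
\log G(q_1)\le\E\log M(A)+\E|U|\,\log(q_1/a).
\]
We have $\E|A|=an+(1-a)\E|U|$ and $Z(A)\le Z(V)$. By Eqs.~\eqref{E:M} and~\eqref{E:Z},
\[
\log G(q_1)\le an\log d+n\delta+\E|U|\,\big[(1-a)\log d+\log(q_1/a)\big].
\]
The bracket vanishes by the choice of $q_1$.
\end{proof}

\section{Magic state distillation with quantum QR codes}\label{S:msd}

\subsection{Upper bounds for $T$ and Strange states}

\begin{Theorem}\label{T:ceiling}
Consider any sequence of doubly transitive Hermitian self-dual codes over $\F_{d^2}$ with $n\to\infty$, such as the extended QR codes. Use them to distill $T$ states $(d=2)$ or Strange states $(d=3)$.
\begin{itemize}
\item[(i)] For all sufficiently large $n$,
\[
\epsilon_{\rm th}<0.41\quad(d=2),\qquad\epsilon_{\rm th}<0.472\quad(d=3).
\]
\item[(ii)] For $d=2$ and fixed $\epsilon\in[0.415,1)$, we have $\liminf\epsilon'\ge0.365$. For $d=3$ and fixed $\epsilon\in[0.48,1)$, we have $\liminf\epsilon'\ge0.39$.
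\item[(iii)] For fixed $\epsilon\in(\epsilon_0,1)$, the output tends to the maximally mixed state.
\end{itemize}
\end{Theorem}

Part (ii) shows that the obstruction does not depend on how the threshold is defined. One round of a long code cannot bring such inputs below the threshold of the $5$-qubit or Golay code. For qutrits $\epsilon_0=1/2$, so part (iii) covers the Wigner-negative inputs with $1/2<\epsilon<3/4$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|}
\hline
 & $d=2$ & $d=3$\\
\hline\hline
$q_0$ & $0.267949$ & $0.250000$\\
$a$ & $0.310337$ & $0.317394$\\
$q_1$ & $0.192409$ & $0.149938$\\
$a\log d$ & $0.215109$ & $0.348693$\\
$a\log d-\varphi(q_1)$ & $0.196933$ & $0.326702$\\
\hline
$q_\sharp$ & $41/159$ & $59/257$\\
$\ell(q_\sharp)-\varphi(q_\sharp)$ & $0.197104$ & $0.326944$\\
\hline
$q_\flat$ & $83/317$ & $4/17$\\
$\ell(q_\flat)-a\log d$ & $0.017409$ & $0.036564$\\
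$\log(q_\flat/q_1)$ & $0.30807$ & $0.45061$\\
\hline
\end{tabular}
\caption{Rounded values of the closed-form constants in the proof of Theorem~\ref{T:ceiling}. The value $q_\sharp$ corresponds to $\epsilon=0.41$ or $0.472$, and $q_\flat$ corresponds to $\epsilon=0.415$ or $0.48$.}
\label{Tab}
\end{table}

\begin{proof}[Proof of Theorem~\ref{T:ceiling}]
We use the constants in Table~\ref{Tab}, which satisfy $q_1<q_\sharp<q_\flat<q_0$.

(i) Suppose that $q_{\rm th}\ge q_\sharp$ along a subsequence. By Eq.~\eqref{E:monotone},
\[
u(q_\sharp)-\varphi(q_\sharp)\le u(q_1)-\varphi(q_1).
\]
Lemmas~\ref{L:erasure}, \ref{L:lower} and~\ref{L:plant} then give $\ell(q_\sharp)-\varphi(q_\sharp)\le a\log d-\varphi(q_1)$. The table shows that this is false for both values of $d$.

(iii) On $(q_0,1)$, the functions $u$ are convex in $\log q$ and converge to the smooth function $\log(1+mq)$. Their derivatives therefore converge as well, so $\kappa(q)\to mq/(1+mq)$. By Eq.~\eqref{E:qout}, $q_{\rm out}\to1$.

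(ii) By (iii), it suffices to consider $q\in[q_\flat,q_0]$. Convexity and the same three lemmas give
\[
\liminf\kappa(q)\ge\liminf\frac{u(q_\flat)-u(q_1)}{\log(q_\flat/q_1)}\ge\frac{\ell(q_\flat)-a\log d}{\log(q_\flat/q_1)} .
\]
The right-hand side exceeds $0.0565$ for qubits and $0.0811$ for qutrits. Since $q\le q_0$, Eq.~\eqref{E:qout} gives $\liminf q_{\rm out}\ge0.2234$ and $0.1765$, respectively. These values correspond to $\epsilon'>0.365$ and $\epsilon'>0.39$.
\end{proof}

\begin{Corollary}\label{C:gap}
The supremum of the $T$ state thresholds of all qubit quantum QR codes is strictly less than $1-1/\sqrt3$.
\end{Corollary}

\begin{proof}[Proof of Corollary~\ref{C:gap}]
By Theorem~\ref{T:ceiling}, only finitely many of these codes have threshold at least $0.41$. By the theorem of Campbell and Browne~\cite{CB}, each fixed stabilizer code has $T$ state threshold strictly below $1-1/\sqrt3$.
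\end{proof}

\subsection{Qubit $H$ state distillation}

For $p\equiv7\pmod8$, the qubit QR code is a CSS code. It is built from the binary extended QR code $D$, which is self-dual and has a doubly transitive permutation group. Projection and decoding are described by the Kraus operator
\begin{equation}\label{E:K}
K\propto\sum_{c\in D}\ket{c_\infty}\bra{(c_j)_{j\in\F_p}} ,
\end{equation}
where $\infty$ is the extension coordinate. The inputs are depolarized copies of $\ket H=\cos\frac\pi8\ket0+\sin\frac\pi8\ket1$, and the output is twirled by the Hadamard gate. Reichardt~\cite{Reichardt} showed that the lengths $7$ and $23$ attain the optimal threshold $1-1/\sqrt2$. Long codes behave in the opposite way.

\begin{Theorem}\label{T:H}
The $H$ state threshold of the quantum QR code of length $p\equiv7\pmod8$ tends to zero as $p\to\infty$. More precisely, $\epsilon_{\rm th}\le50\,\delta(D)$ for all sufficiently large $p$.
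\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{T:H}]
Let $\psi=\ket H\bra H$, let $\ket s=2^{-n/4}\sum_{c\in D}\ket c$, and let $G(q)=\bra sR(q)^{\otimes n}\ket s$. By Eq.~\eqref{E:K} and transitivity, the output has weights on $\psi$ and $\one-\psi$ in the ratio $(nG-qG'):G'$. So Eqs.~\eqref{E:qout} and~\eqref{E:monotone} hold with $m=1$.

Put $\theta=\tan\frac\pi8=\sqrt2-1$ and $N=2^{-n/2}\cos^{2n}\frac\pi8$. For $Q=2$ and $y=\theta$, Lemma~\ref{L:sam} has $\beta=1/2$. Hence
\[
G(0)=N\,W_D(1,\theta)^2\le Ne^{2n\delta(D)} .
\]
For $0\le q\le1$, all entries of $R(q)$ in the computational basis are nonnegative. Keeping only the contribution of the zero word gives
\[
G(q)\ge2^{-n/2}\bra0R(q)\ket0^n=N(1+\theta^2q)^n .
\]

Let $q=\min(q_{\rm th},\theta^2)$. By Eq.~\eqref{E:monotone}, $u(q)-\varphi(q)\le u(0)$. Therefore
\[
2\delta(D)\ge\log(1+\theta^2q)-\tfrac12\log(1+q^2)\ge q\Big(\frac{\theta^2}{1+\theta^4}-\frac{\theta^2}2\Big)\ge0.08\,q .
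\]
Lemma~\ref{L:erasure} gives $\delta(D)\to0$. So for large $p$ the minimum is $q_{\rm th}$, and $\epsilon_{\rm th}\le2q_{\rm th}\le50\,\delta(D)$.
\end{proof}

\subsection{The lengths that distill $T$ states}

The first half of the next theorem is the existence theorem of Ref.~\cite{ZJS}. Our proof uses their idea of counting codewords modulo $p$, and gives both halves at once. The selection rule modulo $3$ goes back to Ref.~\cite{BK}; see also Ref.~\cite{KP}.

\begin{Theorem}\label{T:lengths}
The qubit quantum QR code of length $p$ has a positive $T$ state threshold if and only if $p\equiv5$ or $23\pmod{24}$. In that case $\epsilon'=O(\epsilon^2)$. For the remaining lengths, $p\equiv7$ or $13\pmod{24}$, the better of the two decoding signs gives $\epsilon'=p\,\epsilon+O(\epsilon^2)$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{T:lengths}]
Write $G(q)=\sum_kg_kq^k$. The two eigenvalues of $M_3$ differ by a primitive cube root of unity, and $\ket s$ is an eigenvector of $M_3^{\otimes n}$. So all $k$ with $g_k\ne0$ lie in a single residue class modulo $3$.

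All weights are even, so Eq.~\eqref{E:G} shows that $g_k\in\mathbb Z[1/3]$. We may thus reduce modulo $p$. The cyclic shift of order $p$ fixes exactly four codewords: zero, and three words of weight $n$. All other orbits have size $p$. By Euler's criterion,
\[
G(q)\equiv(1+q)^n+3\big({-\tfrac13}\big)^{n/2}(1-q)^n\equiv(1+q)^n-\Big(\frac{-3}{p}\Big)(1-q)^n\pmod p .
\]
Since $(1\pm q)^n\equiv(1\pm q)(1\pm q^p)$, this becomes
\[
G(q)\equiv\begin{cases}2(1+q^n)&\text{if }p\equiv2\pmod3,\\ 2(q+q^p)&\text{if }p\equiv1\pmod3.\end{cases}
\]
In the first case $G=g_0+O(q^3)$ with $g_0>0$, and Eq.~\eqref{E:qout} gives $q_{\rm out}=O(q^2)$. In the second case $G=g_1q+O(q^4)$ with $g_1>0$, and Eq.~\eqref{E:qout} gives $1/q_{\rm out}=pq+O(q^4)$. Then neither decoding sign reduces small noise. Combining the two cases with $p\equiv5,7\pmod8$ gives the stated classes.
\end{proof}

\subsection{Distillation in every odd prime dimension}

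Let $d$ now be any odd prime, and put $\ket{S_\pm}=(\ket1\pm\ket{-1})/\sqrt2$. The state $\ket{S_-}$ is not a stabilizer state, since its support has size two. For $d=3$ it is the Strange state.

We twirl by the group generated by the Clifford gates $\ket x\mapsto\ket{-x}$ and $\ket x\mapsto e^{2\pi ix^2/d}\ket x$. This fixes $\ket{S_-}$ up to phase. It makes any state diagonal in the basis $\mathcal B$ consisting of $\ket0$ and the vectors $(\ket x\pm\ket{-x})/\sqrt2$.

\begin{Theorem}\label{T:qudits}
Let $d$ be an odd prime and let $p\equiv-1\pmod{4d}$ be prime. Consider twirled inputs with infidelity $\eta$ to $\ket{S_-}$.
\begin{itemize}
\item[(i)] Applying the three-qudit repetition code and then the quantum QR code of length $p$ gives output infidelity $O(\eta^3)$.
\item[(ii)] For $d=5$, the QR code alone gives output infidelity $O(\eta^2)$.
\end{itemize}
In both cases the success probability has a positive limit as $\eta\to0$, and the threshold is positive.
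\end{Theorem}

By Dirichlet's theorem there are infinitely many such $p$ for each $d$. For $d=3$, Prakash and Zurel~\cite{PZ} proved cubic suppression without the repetition code.

\begin{proof}[Proof of Theorem~\ref{T:qudits}]
We use the standard description of the code by a Paley matrix~\cite{MS}. Let $\chi$ be the Legendre symbol modulo $p$, and index coordinates by $\F_p\cup\{\infty\}$. For $j,k\in\F_p$, set
\[
P_{jk}=\chi(k-j),\qquad P_{\infty k}=1,\qquad P_{j\infty}=-1,\qquad P_{\infty\infty}=0 .
\]
This matrix is skew-symmetric, and over $\F_d$ it satisfies $P^2=-p\one=\one$. Both of its eigenspaces are therefore self-orthogonal, and $D=\ker(P-\one)$ is self-dual. It is an extended QR code over $\F_d$, and the QR protocol has the Kraus operator in Eq.~\eqref{E:K}.

The code $D$ is preserved by the translations $j\mapsto j+1$. It is also preserved by the monomial map that sends $\sigma_jc_j$ to position $-1/j$, where
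\[
\sigma_j=\chi(j)\ \ (j\in\F_p^\times),\qquad\sigma_0=1,\qquad\sigma_\infty=-1 .
\]
Indeed, $P_{-1/j,-1/k}=\sigma_j\sigma_kP_{jk}$. These maps act on the coordinates as the doubly transitive group $\mathrm{PSL}(2,p)$.

Assign a vector $f_j\in\mathcal B$ to each of the $n=p+1$ coordinates, and put
\[
\mathcal A(f)=\sum_{c\in D}\prod_jf_j(c_j).
\]
The unnormalized probability of the output $f_\infty$ is the average of $\mathcal A(f)^2$ over the input vectors. Call coordinate $j$ a \emph{fault} if $f_j\ne S_-$, and a \emph{leak} if $f_j\notin\{S_-,S_+\}$. We need four facts.

\emph{1. With no faults, $\mathcal A\ne0$.} Here $2^{n/2}\mathcal A$ is the sum of the integers $\prod_jc_j$ over $c\in D\cap\{\pm1\}^n$. Among these words, the translations fix only $\pm(1,\dots,1,-1)$. The sum is therefore $-2$ modulo $p$.

\emph{2. With exactly one leak, $\mathcal A=0$. For $d=5$ this also holds with exactly two leaks.} Self-duality and $n\equiv0\pmod d$ give $\sum_j(c_j^2-1)=0$ for every $c\in D$. This sum cannot have exactly one nonzero term. In $\F_5$ the nonzero terms are $3$ or $4$, and no two of them add to zero.

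\emph{3. With no leaks and an odd number of faults, $\mathcal A=0$.} The number of factors $S_-$ is then odd, so the substitution $c\mapsto-c$ reverses the sign of $\mathcal A$.

\emph{4. With no leaks and exactly two faults, $\mathcal A=0$.} The automorphisms above permute the vectors $f_j$ up to sign. By double transitivity, we may assume that the faults are at $0$ and $\infty$. The monomial map above then preserves the assignment $f$. It multiplies $\mathcal A$ by $\prod_{j\in\F_p^\times}\chi(j)=(-1)^{(p-1)/2}=-1$.

Fact 1 shows that the success probability of the QR code has a positive limit. For $d=5$, Facts 2--4 show that a faulty output requires at least two faulty inputs. This proves (ii).

For (i), projecting three inputs onto the span of the states $\ket{xxx}$ and decoding cubes every entry of the density matrix in the computational basis. The result is still diagonal in $\mathcal B$ and has trace $1/4+O(\eta)$. Its weight on $S_+$ is $O(\eta)$, and its total weight on leaks is $O(\eta^3)$.

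Patterns in which an input to the QR code leaks thus contribute $O(\eta^3)$. If no input leaks, then by Fact 2 the output does not leak either. By Facts 3 and 4, a faulty output then requires at least three faulty inputs, which again contributes $O(\eta^3)$.
\end{proof}

\section{Discussion}\label{S:discussion}

Quantum QR codes give infinitely many distillation protocols in every prime dimension, but their thresholds do not approach the known limits. For $T$ states they stay a fixed distance from the stabilizer boundary. For Strange states they eventually lie well below $3/5$, and for $H$ states they tend to zero.

The obstruction comes from the symmetry of these codes. Apart from transitivity in Eq.~\eqref{E:output}, the proof of Theorem~\ref{T:ceiling} uses only the condition $\delta(C)\to0$, which expresses optimal performance on the erasure channel. A sequence of transitive Hermitian self-dual codes whose protocols approach the stabilizer boundary must therefore fail to achieve erasure capacity.

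Our results have several limitations. They concern the protocols of Ref.~\cite{ZJS}, with identical twirled inputs and a fixed syndrome. They do not decide the single-qubit conjecture itself. We have not made explicit the length beyond which Theorem~\ref{T:ceiling}(i) applies, and we do not expect its constants to be sharp.

The natural next question is whether the $T$ and Strange state thresholds also tend to zero. The proof for $H$ states works because the relevant amplitude is a sum of positive terms. For the other two states it is an oscillating sum over the code, and Lemma~\ref{L:plant} captures only part of the cancellation. It also remains open which qutrit codes of length $p\equiv5\pmod{12}$ distill Strange states, and whether the repetition code can be removed from Theorem~\ref{T:qudits} when $d\ge7$.

\end{document}
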